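# A short proof of the law of fractional logarithms for GUE minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Paquette–Zeitouni law of fractional logarithms for the largest eigenvalue of the GUE minor process. The decorrelation estimate, which is the hard step of the earlier proofs, is replaced by one variance inequality. Its proof uses only unitary invariance, Bonferroni's inequalities and Cauchy–Schwarz. The argument needs no determinantal formula, last passage percolation, Dyson Brownian motion, coupling or eigenvalue rigidity.

## 1. Introduction

Let $G_n$ be the upper left $n\times n$ corner of an infinite Hermitian matrix with independent entries on and above the diagonal. The diagonal entries are standard real Gaussians and the others are standard complex Gaussians. Let $\lambda_n$ be the largest eigenvalue of $G_n$, and put
$$Y_n=\lambda_n-2\sqrt n,\qquad X_n=n^{1/6}Y_n .$$

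**Theorem 1.** Almost surely,
$$\liminf_{n\to\infty}\frac{X_n}{(\log n)^{1/3}}=-4^{1/3},\qquad \limsup_{n\to\infty}\frac{X_n}{(\log n)^{2/3}}=4^{-2/3}.$$
More precisely, as $N\to\infty$ through powers of two, almost surely
$$\min_{N\le n\le 2N}X_n\sim-(4\log N)^{1/3},\qquad \max_{N\le n\le 2N}X_n\sim\big(\tfrac14\log N\big)^{2/3}.$$

### Previous work

The question is due to Kalai. Paquette and Zeitouni [PZ] proved the limsup using Fredholm determinants and conjectured the liminf. I know of three proofs of their conjecture.

- Baslingker, Basu, Bhattacharjee and Krishnapur [B1] gave the first. They pass to Brownian last passage percolation through Baryshnikov's identity, and use global and local transversal fluctuation estimates for geodesics.
- Bao, Cipolloni, Erdős, Henheik and Kolupaiev [BCEHK] treat Wigner matrices. For nearby minors they use a martingale and eigenvalue rigidity. For distant minors they use Dyson Brownian motion, multi-resolvent local laws and Green function comparison.
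- Bao and Xu [BX] treat Gaussian $\beta$-corner processes. For distant levels they couple two copies of the eigenvalue chain. They prove contraction using rigidity of all eigenvalues and a count of "effective" steps, and then compare tail probabilities by log-concavity.

All three import sharp one-point tail estimates from [B2]. All three then show that $X_n$ and $X_m$ are nearly independent, even in the tails, when $|m-n|\ge n^{2/3+\varepsilon}$.

### What is new

The contribution is the proof. I do not claim the extensions in [BCEHK] and [BX].

1. **Near-independence is bypassed.** Let $S$ count events that depend on the first $k$ rows of the tridiagonal forms of $G_N,\dots,G_{2N}$, each event being averaged over eigenvectors. Proposition 4 shows that, whatever the events are,
$$\operatorname{Var}S\le 68\sqrt{kN}\;\mathbb ES .$$
Its proof uses no estimate on any eigenvalue. About $N^{1/3}$ rows determine $\lambda_n$ accurately, so $\sqrt{kN}$ is the correct scale $N^{2/3}$. The idea comes from Schramm and Steif's work on dynamical percolation [SS].

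2. **Rigidity is removed.** For nearby minors I use the martingale of [BCEHK], but one explicit test vector replaces rigidity (Proposition 6).

Sections 2–5 prove Theorem 1 from the same one-point tails as the earlier proofs. The two appendices are supplements. Appendix A proves the sharp lower tail, so that the liminf rests only on textbook facts and the crude bound (1) below. Appendix B gives a shortened proof of the companion theorem of [B1] on random permutations.

## 2. Standard inputs

The letters $c,C$ denote positive constants that may change from line to line. Write $I_N=\{N,\dots,2N\}$.

**One-point tails.** By [LR, Theorem 1],
$$\mathbb P(X_n\ge t)\le Ce^{-ct^{3/2}}\qquad(0<t\le n^{2/3}).\tag{1}$$
As $n,t\to\infty$,
$$\log \mathbb P(X_n\le -t)\sim-\tfrac1{12}t^3\quad\text{if } t^3=O(\log n),\tag{2}$$
$$\log \mathbb P(X_n\ge t)\sim-\tfrac43t^{3/2}\quad\text{if } t=O(\log n).\tag{3}$$
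See [B2, Theorems 1.1 and 1.3–1.5]. Estimate (2) is reproved in Appendix A. Estimate (3) is needed only for the limsup.

**Tridiagonal form** [Tr, DE]. Rotate the part of the first column of $G_n$ below the diagonal onto $e_2$. The remaining block is again a GUE matrix, independent of that column. Iterating conjugates $G_n$, by a unitary fixing $e_1$, to a real tridiagonal matrix $T=T_n$. Its diagonal entries $a_j$ and off-diagonal entries $b_j>0$ are independent, with
$$a_j\sim N(0,1),\qquad b_j^2\sim \mathrm{Gamma}(n-j,1).$$
After only $k$ steps, the first $k$ rows and columns are those of $T$, and the remaining block is a GUE matrix of size $n-k$ independent of
$$\mathcal F_{n,k}=\sigma(a_j,b_j:j\le k).$$
Since $b_j$ is the norm of a Gaussian vector, $b_j-\mathbb Eb_j$ is sub-Gaussian with variance proxy $\frac12$. In particular $0\le\sqrt n-\mathbb Eb_j\le (j+1)/\sqrt n$. For $x\in\mathbb R^n$, with $x_0=x_{n+1}=0$,
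$$\langle x,(2\sqrt n-T)x\rangle=\sqrt n\sum_{j=0}^n(x_{j+1}-x_j)^2-\sum_j a_jx_j^2+2\sum_j(\sqrt n-b_j)x_jx_{j+1}.\tag{4}$$

**Hermite expansion** [Ja, Chapters 2–4]. Let $\gamma$ be a standard Gaussian vector in a Euclidean space. Then $L^2(\gamma)=\bigoplus_{d\ge0} H_d$, where $H_d$ is spanned by the Hermite polynomials of total degree $d$. Write $f^{(d)}$ for the component of $f$ in $H_d$.

If $f$ is a polynomial of degree at most $d$ whose degree-$d$ part is $\langle h,\gamma^{\otimes d}\rangle/\sqrt{d!}$, with $h$ a symmetric tensor, then $\|f^{(d)}\|=\|h\|$. This identifies $H_d$ with the symmetric tensors. If $g\in H_d$ has tensor $h$ and $P$ is an orthogonal projection, then $\mathbb E[g\mid P\gamma]$ lies in $H_d$ and has tensor $P^{\otimes d}h$.

We apply this to $G_n$, which is a standard Gaussian vector for the inner product $\operatorname{Tr}AB$ on Hermitian matrices. Call a function of $G_n$ *invariant* if it is unchanged by unitary conjugation, that is, if it depends only on the spectrum $\operatorname{spec}G_n$. Conjugation is an isometry, so the components of an invariant function are invariant.

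## 3. The variance inequality

The first lemma says that deleting one row and column removes a fraction of order $d/m$ of the squared norm of an invariant function of degree $d\le m$.

**Lemma 2.** Let $g\in H_d$ be an invariant function of $G_m$, with $d\ge1$. For integers $1\le k<m$ and $1\le r\le\min(d,m/2)$,
$$\|\mathbb E[g\mid G_{m-k}]\|^2\ge\Big(1-\frac{2dk}m\Big)\|g\|^2,\tag{5}$$
$$\|\mathbb E[g\mid G_{m-1}]\|^2\le\Big(1-\frac r{2m}\Big)\|g\|^2.\tag{6}$$

*Proof.* Assume $\|g\|=1$. Using Kronecker products, view the tensor $h$ of $g$ as a Hermitian operator on $(\mathbb C^m)^{\otimes d}$, of Hilbert–Schmidt norm one. Let $Q$ be an orthogonal projection of rank $k$ in $\mathbb C^m$, and let $\Pi=(I-Q)^{\otimes d}$. Then
$$\|\mathbb E[g\mid G_{m-k}]\|=\|\Pi h\Pi\|.\tag{7}$$
Indeed, this holds when $Q$ projects onto the last $k$ coordinates. The right side does not depend on $Q$, because invariance means that $h$ commutes with $U^{\otimes d}$ for every unitary $U$.

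Splitting $h$ into four blocks according to $\Pi$ gives
$$1-2\operatorname{Tr}\big(h(I-\Pi)h\big)\le\|\Pi h\Pi\|^2\le \operatorname{Tr}(h\Pi h).\tag{8}$$
Let $Q_i$ denote $Q$ acting on the $i$th tensor factor. These projections commute and $\Pi=\prod_i(I-Q_i)$. Bonferroni's inequalities therefore give
$$I-\sum_{i\le d}Q_i\ \le\ \Pi\ \le\ I-\sum_{i\le r}Q_i+\sum_{i<j\le r}Q_iQ_j .$$

Now average (8) over a uniformly random $Q$. Since $\mathbb EQ=(k/m)I$, we obtain (5). For $k=1$, the fourth moments of a uniform unit vector give
$$\mathbb E[Q\otimes Q]=\frac{I+\mathrm{swap}}{m(m+1)}\le\frac2{m^2}I .$$
Hence $\mathbb E\Pi\le(1-r/m+r^2/m^2)I\le(1-\frac r{2m})I$, which gives (6). ∎

The next lemma is an analogue of the revealment inequality [SS, Theorem 1.8], and its proof follows theirs.

**Lemma 3.** Let $1\le k<n$, let $A\in\mathcal F_{n,k}$, and put $f=\mathbb P(A\mid\operatorname{spec}G_n)$. For $d\ge1$,
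$$\|f^{(d)}\|^2\le\frac{2dk}n\,\mathbb P(A).$$

*Proof.* Write $\mathcal F=\mathcal F_{n,k}$ and $g=f^{(d)}$, and let $h$ be the tensor of $g$. Stop the tridiagonalization after $k$ steps. By invariance,
$$g(G_n)=g\big(B+(0\oplus G')\big),$$
where $B$ is $\mathcal F$-measurable and $G'$ is a GUE matrix of size $n-k$ independent of $\mathcal F$.

Given $\mathcal F$, this is a polynomial of degree at most $d$ in $G'$. The shift by $B$ does not affect its degree-$d$ part. That part has tensor $\Pi h\Pi$, where $\Pi=(I-Q)^{\otimes d}$ and $Q$ projects onto the first $k$ coordinates. By (7) and (5),
$$\operatorname{Var}(g\mid\mathcal F)\ge\|\Pi h\Pi\|^2\ge(1-2dk/n)\|g\|^2 .$$
Thus $\|\mathbb E[g\mid\mathcal F]\|^2\le(2dk/n)\|g\|^2$. Since $g$ is a function of the spectrum,
$$\|g\|^2=\mathbb E[fg]=\mathbb E[\mathbf 1_Ag]=\mathbb E\big[\mathbf 1_A\,\mathbb E[g\mid\mathcal F]\big]\le\sqrt{\mathbb P(A)}\,\sqrt{2dk/n}\;\|g\|.\qquad∎$$

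So low degrees carry little weight, while by (6) high degrees decorrelate quickly.

**Proposition 4.** Let $N\ge4$ and $1\le k<N$. For each $n\in I_N$ let $A_n\in\mathcal F_{n,k}$, and put
$$S=\sum_{n\in I_N}\mathbb P(A_n\mid\operatorname{spec}G_n).$$
Then $\operatorname{Var}S\le68\sqrt{kN}\;\mathbb ES$.

*Proof.* Let $f_n$ be the $n$th summand and let $D=\lfloor\sqrt{N/k}\rfloor$, so that $1\le D\le N/2$. Fix $d\ge1$ and put $r=\min(d,D)$. Conditioning on a smaller corner preserves both invariance and membership of $H_d$, so (6) can be iterated. For $n\le m$ in $I_N$ this gives
$$\big|\mathbb E[f_n^{(d)}f_m^{(d)}]\big|\le\|f_n^{(d)}\|\,\big\|\mathbb E[f_m^{(d)}\mid G_n]\big\|\le e^{-r(m-n)/(8N)}\,\frac{\|f_n^{(d)}\|^2+\|f_m^{(d)}\|^2}2 .$$
Different degrees are orthogonal, and $\sum_{j\in\mathbb Z}e^{-r|j|/(8N)}\le17N/r$. Therefore
$$\operatorname{Var}S\le17N\sum_{n\in I_N}\sum_{d\ge1}\frac{\|f_n^{(d)}\|^2}{\min(d,D)}\le17N\Big(\frac{2kD}N+\frac1D\Big)\sum_{n\in I_N}\mathbb P(A_n).$$
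Here we used Lemma 3 for $d\le D$, and $\sum_d\|f_n^{(d)}\|^2=\|f_n\|^2\le\mathbb P(A_n)$ for $d>D$. The bracket is at most $4\sqrt{k/N}$. ∎

It remains to see how many rows determine $\lambda_n$. This is the classical Chebyshev polynomial bound for the Lanczos algorithm; see [KW].

**Lemma 5.** Let $k=\lceil N^{1/3}\log^2N\rceil$, and let $\theta_n$ be the largest eigenvalue of the upper left $k\times k$ corner of $T_n$. For large $N$ and all $n\in I_N$,
$$\mathbb P\big(|\lambda_n-\theta_n|>n^{-1/6}\big)\le2N^{-3}.$$

*Proof.* Clearly $\theta_n\le\lambda_n$. Let $u$ be a top unit eigenvector of $T_n$. The conjugation fixes $e_1$, so $|u_1|^2$ is also the squared modulus of the first coordinate of the top eigenvector of $G_n$. Its law is $\mathrm{Beta}(1,n-1)$. Together with (1) for $\pm G_n$, this shows that with probability at least $1-2n^{-3}$,
$$|u_1|^2\ge n^{-4}\quad\text{and}\quad\|T_n\|_{\rm op}\le3\sqrt n .$$
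On this event, put $\eta=n^{-1/6}/2$ and
$$p(y)=\mathsf T_{k-1}\Big(1+\frac{y-\lambda_n+\eta}{3\sqrt n}\Big),$$
where $\mathsf T_{k-1}$ is the Chebyshev polynomial. Then $|p|\le1$ at all eigenvalues below $\lambda_n-\eta$, while $p(\lambda_n)\ge\frac12e^{ckn^{-1/3}}\ge n^3$.

The vector $x=p(T_n)e_1$ is supported on the first $k$ coordinates. Expanding in eigenvectors,
$$\langle x,(T_n-\lambda_n+2\eta)x\rangle\ge2\eta\, n^{-4}n^6-6\sqrt n>0 .$$
Hence $\theta_n>\lambda_n-2\eta$. ∎

## 4. Nearby minors

**Proposition 6.** Let $K=\lfloor N^{2/3}/\log^3N\rfloor$. Almost surely, for all large $N$,
$$Y_m\ge Y_n-N^{-1/6}\qquad\text{whenever } n,m\in I_N\text{ and }0\le m-n\le K .$$

*Proof.* Write
$$G_n=\begin{pmatrix}G_{n-1}&v\\v^*&a\end{pmatrix}.$$
Let $\mu_1>\mu_2>\cdots$ be the eigenvalues of $G_{n-1}$, with unit eigenvectors $u_i$, so that $\mu_1=\lambda_{n-1}$. Given $G_{n-1}$, the variable $W_n=|\langle u_1,v\rangle|^2$ is exponential with mean one. Hence the $W_n$ are i.i.d.

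For $y>\lambda_{n-1}$, the Schur complement formula gives
$$q(y):=\min_{x:\,x_n=1}\langle x,(y-G_n)x\rangle=\psi(y)-\frac{W_n}{y-\lambda_{n-1}},$$
where
$$\psi(y)=y-a-\sum_{i\ge2}\frac{|\langle u_i,v\rangle|^2}{y-\mu_i}$$
is increasing. Almost surely $\lambda_n>\lambda_{n-1}$ and $q(\lambda_n)=0$.

Put $z=2\sqrt n+2n^{-1/6}\log n$. By (1) and Borel–Cantelli, almost surely $z-\lambda_n\ge n^{-1/6}\log n$ and $W_n\le2\log n$ for all large $n$. For such $n$,
$$\frac{W_n}{\lambda_n-\lambda_{n-1}}=\psi(\lambda_n)\le\psi(z)\le q(z)+2n^{1/6}.\tag{9}$$

To bound $q(z)$, tridiagonalize $G_n$ starting from its last coordinate instead of its first. Then $q(z)\le\langle x,(z-T)x\rangle$ for every $x$ with $x_1=1$. Take
$$x_j=\big(1-(j-1)/\ell\big)_+,\qquad \ell=\lceil n^{1/3}\rceil .$$
The first term in (4) equals $\sqrt n\,(1+1/\ell)$. The rest of (4) has mean $O(\ell^2/\sqrt n)$ and is sub-Gaussian with variance proxy $O(\ell)$. Also $(z-2\sqrt n)|x|^2=O(n^{1/6}\log n)$. By Borel–Cantelli, almost surely for all large $n$,
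$$q(z)\le\sqrt n+Cn^{1/6}\log n .$$
Substituting in (9) and using $2\sqrt n-2\sqrt{n-1}=n^{-1/2}+O(n^{-3/2})$, we get
$$Y_n-Y_{n-1}\ge\frac{W_n-1}{\sqrt n}-Cn^{-5/6}\log^2n .\tag{10}$$

Over at most $K$ steps in $I_N$, the error terms in (10) add up to $o(N^{-1/6})$. For the main terms, we have
$$\mathbb Ee^{-s(W_n-1)}=\frac{e^s}{1+s}\le e^{s^2/2}\qquad(s\ge0).\tag{11}$$
Chernoff's bound then gives
$$\mathbb P\Big(\sum_{n<i\le m}\frac{W_i-1}{\sqrt i}\le-\tfrac12N^{-1/6}\Big)\le e^{-N^{2/3}/(8K)}\le e^{-(\log N)^3/8}.$$
A union bound over $n,m$ and Borel–Cantelli finish the proof. ∎

## 5. Proof of Theorem 1

Let $N$ run through the powers of two. Fix a sign $\sigma\in\{+,-\}$ and $\alpha\in(0,1)$. Put $t=t_\sigma(\alpha)$, where
$$t_-(\alpha)=(12\alpha\log N)^{1/3},\qquad t_+(\alpha)=\big(\tfrac34\alpha\log N\big)^{2/3}.$$
By (2) or (3), uniformly in $n\in I_N$,
$$\mathbb P(\sigma X_n\ge t)=N^{-\alpha+o(1)}.\tag{12}$$
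We must show that $\max_{n\in I_N}\sigma X_n\sim t_\sigma(1/3)$ almost surely.

**The case $\alpha>1/3$.** Choose a grid in $I_N$ that contains both endpoints, has gaps at most $K$, and has $N^{1/3+o(1)}$ points. By (12) and Borel–Cantelli, almost surely $\sigma X_n<t$ at every grid point for all large $N$. If $n$ lies between consecutive grid points $n'$ and $n''$, Proposition 6 gives
$$Y_{n'}-N^{-1/6}\le Y_n\le Y_{n''}+N^{-1/6}.$$
Since $n''/n'\to1$, it follows that $\max_{n\in I_N}\sigma X_n\le(1+o(1))t$.

**The case $\alpha<1/3$.** Take $k$ and $\theta_n$ from Lemma 5, and let $B_n$ be the exceptional event in that lemma. Apply Proposition 4 to
$$A_n=\{\sigma n^{1/6}(\theta_n-2\sqrt n)\ge t-1\}\in\mathcal F_{n,k}.$$
By (12) and Lemma 5, $\mathbb ES\ge N^{1-\alpha+o(1)}$. Chebyshev's inequality gives, for large $N$,
$$\mathbb P(S\le1)\le\frac{4\operatorname{Var}S}{(\mathbb ES)^2}\le\frac{C\sqrt{kN}}{\mathbb ES}\le N^{\alpha-1/3+o(1)} .$$

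The event $\{\sigma X_n<t-2\}$ depends only on $\operatorname{spec}G_n$, and its intersection with $A_n$ lies in $B_n$. So if $\max_{n\in I_N}\sigma X_n<t-2$, then
$$S\le R:=\sum_{n\in I_N}\mathbb P(B_n\mid\operatorname{spec}G_n).$$
Since $\mathbb ER\le4N^{-2}$,
$$\mathbb P\Big(\max_{n\in I_N}\sigma X_n<t-2\Big)\le\mathbb P(S\le1)+\mathbb P(R\ge1)\le N^{\alpha-1/3+o(1)}.$$
This is summable over powers of two. Hence almost surely $\max_{n\in I_N}\sigma X_n\ge t-2$ for all large $N$.

Letting $\alpha\to1/3$ from both sides along sequences proves the theorem. ∎

## Appendix A. The sharp lower tail

We prove (2) from (1) and the tridiagonal form. Put $\ell=tn^{1/3}$, so that $tn^{-1/6}=\ell/\sqrt n$ and $t^3=\ell^3/n$.

**Upper bound.** This is the test vector method of [RRV, LR]. Fix a smooth nonzero $\varphi\ge0$ with compact support in $(0,1)$, and put $x_j=\varphi(j/\ell)$. With $\zeta_j=(b_j^2-(n-j))/\sqrt n$, we have
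$$2(\sqrt n-b_j)=\frac j{\sqrt n}-\zeta_j+\frac{(\sqrt n-b_j)^2}{\sqrt n}.$$
Outside an event of probability $Ce^{-c\log^2n}$, we have $|\sqrt n-b_j|\le\log n$ for all $j\le\ell$. That event is negligible because $t^3=O(\log n)$.

If $X_n\le-t$, the left side of (4) is at least $\ell|x|^2/\sqrt n$. The gradient term in (4) is $O(\sqrt n/\ell)=o(\ell^2/\sqrt n)$. So, outside the negligible event, $X_n\le -t$ implies
$$Z:=-\sum_ja_jx_j^2-\sum_j\zeta_jx_jx_{j+1}\ge\frac{\ell^2}{\sqrt n}\Big(\int_0^1(1-y)\varphi(y)^2\,dy+o(1)\Big).$$
Each $b_j^2$ is a sum of $n-j$ independent exponentials in law. Thus (11) gives $\mathbb Ee^{sZ}\le\exp(s^2\sum_jx_j^4)$ for $s\ge0$. By Chernoff's bound,
$$\limsup\, t^{-3}\log\mathbb P(X_n\le-t)\le-\frac{\big(\int(1-y)\varphi^2\big)^2}{4\int\varphi^4}.$$
As $\varphi^2\to1-y$ in $L^2(0,1)$, the right side tends to $-1/12$.

**Lower bound.** Put $\varepsilon_j=(\ell-j)_+/(2n)$. Let $T'$ be the tridiagonal matrix with entries
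$$a_j'=a_j-\sqrt n\,\varepsilon_j,\qquad b_j'=b_j\sqrt{1-\varepsilon_j}.$$
The relative entropy of the law of $T'$ with respect to that of $T$ is
$$\mathcal E=\sum_j\Big[\frac{n\varepsilon_j^2}2+(n-j)\big(-\varepsilon_j-\log(1-\varepsilon_j)\big)\Big]\sim n\sum_j\varepsilon_j^2\sim\frac{t^3}{12}.$$
We claim that for an absolute constant $C$ and each fixed integer $M\ge2$, with probability tending to one,
$$\lambda_{\max}(T')\le2\sqrt n-(1-C/M)\,\ell/\sqrt n.\tag{13}$$
Granting this, the entropy inequality $\mathbb P(T'\in A)\log(1/\mathbb P(T\in A))\le\mathcal E+\log2$ gives
$$\mathbb P\big(X_n\le-(1-C/M)t\big)\ge e^{-(1+o(1))t^3/12}.$$
Rescaling $t$ and letting $M\to\infty$ then proves (2).

To prove (13) we use the IMS localization formula from the theory of Schrödinger operators. We may assume $\max|a_j|\le\log n$ and $\max b_j\le2\sqrt n$. Let $w=\lceil\ell/M\rceil$. For $0\le i\le M$ set
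$$\chi_i(j)=\cos\frac{\pi(j-iw)}{2w}\;\mathbf 1_{\{|j-iw|\le w\}},$$
except that $\chi_M(j)=1$ for $j\ge Mw$. Then $\sum_i\chi_i^2=1$. For a real unit vector $x$, direct expansion gives
$$\langle x,T'x\rangle-\sum_i\langle\chi_ix,T'\chi_ix\rangle=\sum_jb_j'x_jx_{j+1}\sum_i\big(\chi_i(j+1)-\chi_i(j)\big)^2 .$$
The right side is $O(\sqrt n/w^2)=o(w/\sqrt n)$. Since $\sum_i|\chi_ix|^2=1$, it suffices to prove (13) for the principal submatrix of $T'$ on the support of each $\chi_i$.

That support lies in $\{j>m\}$, where $m=(i-1)_+w$, and on it $\varepsilon_j=\varepsilon_m+O(w/n)$. So the submatrix is within $O(w/\sqrt n)$, in operator norm, of the corresponding submatrix of $\sqrt{1-\varepsilon_m}\,T-\sqrt n\,\varepsilon_mI$.

Deleting the first $m$ rows and columns of $T$ leaves a copy of $T_{n-m}$. Since $w/\sqrt n\gg n^{-1/6}$, (1) shows that its top eigenvalue is at most $2\sqrt n-m/\sqrt n+w/\sqrt n$ with probability tending to one. The top eigenvalue of our submatrix is then at most
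$$2\sqrt n-\frac m{\sqrt n}-2\sqrt n\,\varepsilon_m+O\Big(\frac w{\sqrt n}\Big)\le2\sqrt n-\frac\ell{\sqrt n}+O\Big(\frac w{\sqrt n}\Big).$$
There are only $M+1$ values of $i$, so (13) follows. ∎

## Appendix B. The Plancherel growth process

Let $L_n$ be the length of the longest increasing subsequence of the first $n$ terms of an i.i.d. uniform sequence.

**Theorem 7** ([B1]). Almost surely,
$$\liminf_{n\to\infty}\frac{L_n-2\sqrt n}{n^{1/6}(\log n)^{1/3}}=-2^{1/3},\qquad\limsup_{n\to\infty}\frac{L_n-2\sqrt n}{n^{1/6}(\log n)^{2/3}}=8^{-2/3}.$$

The proof keeps the strategy of [B1] and confines paths by curvature, as in [Jo]. The simplification is to use cones instead of parallelograms. One union bound and one identity then replace all the transversal fluctuation and point-to-interval estimates.

*Proof.* Take a unit rate Poisson process in the plane. For $p\le q$, let $\mathcal L(p,q)$ be the length of the longest increasing chain in $(p_1,q_1]\times(p_2,q_2]$. Its law depends only on the area of the rectangle. Put
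$$\mathcal L(q)=\mathcal L(0,q),\qquad F(q)=2\sqrt{q_1q_2},\qquad Z(q)=\frac{\mathcal L(q)-F(q)}{(q_1q_2)^{1/6}} .$$
The only input is the pair of one-point estimates [LM, LMR] also used in [B1]. As $t\to\infty$ with $t\le(q_1q_2)^{1/4}$,
$$\log\mathbb P(Z(q)\ge t)\sim-\tfrac43t^{3/2},\qquad\log\mathbb P(Z(q)\le-t)\sim-\tfrac1{12}t^3.\tag{14}$$

**Reduction.** Let $\tau_n$ be the height of the $n$th lowest point in $(0,1]\times(0,\infty)$. The abscissas of these points are i.i.d. uniform, so we may take $L_n=\mathcal L((1,m))$ for $\tau_n\le m<\tau_{n+1}$. Almost surely such $m$ satisfy $m=n+O(n^{3/5})$, and so $\sqrt m-\sqrt n=o(n^{1/6})$. In the notation of Section 5, it therefore suffices to prove that almost surely
$$\sup_{m\in[N,2N]}\sigma Z((1,m))\sim t_\sigma(1/6).$$

**One good event.** Fix $\delta\in(0,1/10)$ and put $s=N^{-\delta}$. With probability at least $1-N^{-10}$, every rectangle in $[0,2]\times[0,4N]$, with corners $p\le q$ and area $v$, satisfies
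$$|\mathcal L(p,q)-F(q-p)|\le N^{\delta/10}(1+v^{1/6}).\tag{15}$$
To see this, first take the polynomially many rectangles with corners in $N^{-2}\mathbb Z^2$. If $v\ge N^{\delta/10}$, apply (14) with $t=\log^2N$. For smaller $v$, comparison with area $N^{\delta/10}$ gives $\mathcal L\le3N^{\delta/20}$. Each bound fails with probability at most $e^{-c\log^3N}$. Any other rectangle lies between two grid rectangles, the inner one possibly empty, whose areas differ by $O(1/N)$.

The error in (15) is always $O(N^{1/6+\delta/10})$. It is $o(N^{1/6})$ if $v=O(s^2N)$.

**One identity.** For $p=(xq_1,yq_2)$ with $x,y\in[0,1]$,
$$\Delta(p,q):=F(q)-F(p)-F(q-p)=\frac{F(q)}2\Big[(\sqrt x-\sqrt y)^2+(\sqrt{1-x}-\sqrt{1-y})^2\Big].\tag{16}$$

**The case $\alpha>1/6+\delta$.** Let $m,n\in[N,2N]$ with $|m-n|\le N^{5/6-\delta}$. Put $q=(1,m)$ and $p^\pm=(1\pm s)(1,n)$. Then $p^-\le q\le p^+$, and the two rectangles between these points have area $O(s^2N)$. By (16), both $\Delta(p^-,q)$ and $\Delta(q,p^+)$ are $O(N^{1/6-\delta})$. Superadditivity and (15) give
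$$(\mathcal L-F)(p^-)-o(N^{1/6})\le(\mathcal L-F)(q)\le(\mathcal L-F)(p^+)+o(N^{1/6}).$$
Only $O(N^{1/6+\delta})$ values of $n$ are needed to cover all $m$. By (14) and Borel–Cantelli, almost surely $\sup_m\sigma Z((1,m))\le(1+o(1))t_\sigma(\alpha)$.

**The case $\alpha<1/6-\delta$.** Choose at least $cN^{1/6-\delta}$ values $m\in[N,2N]$ for which the truncated cones
$$\mathcal C_m=\{p:\ p_1\ge s,\ |p_2/p_1-m|<N^{5/6+\delta}\}$$
are disjoint. Let $q=(1,m)$, and join the points of a longest chain into a polygonal path from $0$ to $q$.

Every $p$ on this path satisfies $\mathcal L(q)=\mathcal L(p)+\mathcal L(p,q)$, so (15) gives $\Delta(p,q)=O(N^{1/6+\delta/10})$. But if $p_1\ge s$ and $p\notin\mathcal C_m$, then (16) gives
$$\Delta(p,q)\ge c\sqrt N\,s\,N^{-1/3+2\delta}=cN^{1/6+\delta}.$$
On the good event, the path therefore stays in $\mathcal C_m$ from abscissa $s$ onwards. Define
$$V_m=\sup\{F(p)+\mathcal L^{\mathcal C_m}(p,q):\ p\in\mathcal C_m,\ p_1=s\},$$
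where $\mathcal L^{\mathcal C_m}$ uses only the Poisson points in $\mathcal C_m$. The $V_m$ are independent. Each $p$ in this supremum has $p_1p_2=O(s^2N)$, so $|V_m-\mathcal L(q)|=o(N^{1/6})$ on the good event.

By (14), each event $\{\sigma m^{-1/6}(V_m-2\sqrt m)\ge t_\sigma(\alpha)-1\}$ thus has probability at least $N^{-\alpha+o(1)}$. Consequently
$$\mathbb P\Big(\sup_m\sigma Z((1,m))<t_\sigma(\alpha)-2\Big)\le N^{-10}+\exp\big(-N^{1/6-\delta-\alpha+o(1)}\big),$$
which is summable. Letting $\delta\to0$ and $\alpha\to1/6$ completes the proof. ∎
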